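\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcs}{\mathcal{A}}

\begin{document}

\title{Nearly tight bounds for recognizing concatenations\\ of palindromes in streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much memory is needed to decide whether a text of length $n$, read once from left to
right, is a concatenation of exactly $k$ palindromes. This language, $\Pal^k$, is known to be
recognizable in linear time. The best known small-space algorithm, due to Bathie, Ellert and
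Starikovskaya, needs random access to the text and $2^{\bigo(k^2)}\log^k n$ words, and their lower
bound concerns encodings rather than recognition.

We give a Monte Carlo streaming algorithm that uses $\bigo(\log n/k)^{k-2}$ words, and we prove that
$\Omega(\log n/k)^{k-3}$ words are necessary, already for binary texts. For every fixed $k\ge4$ this
places the space complexity between $\Omega(\log^{k-2}n)$ and $\bigo(\log^{k-1}n)$ bits, and so
determines it up to one logarithmic factor. The space is $n^{o(1)}$ for all $k=o(\log n)$, and this
range cannot be extended. We also show that the prefixes of a text that belong to
$\Pal^1,\dots,\Pal^k$ can be encoded in $\bigo(\log n/k)^k$ words, which matches the known lower
bound up to a factor of $2^{\bigo(k)}\log n$.
\end{abstract}

\section{Introduction}

A streaming algorithm sees its input only once and has to pay for everything it remembers. With
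randomization, a single palindrome is easy to recognize in this model: it suffices to compare a
fingerprint of the text with a fingerprint of its reversal. We consider the language $\Pal^k$ of
concatenations of exactly $k$ nonempty palindromes, where the algorithm is not told where one
palindrome ends and the next begins. Concatenations of palindromes have been a test case for string
algorithms since the work of Knuth, Morris and Pratt~\cite{KMP}. Galil and Seiferas~\cite{GS}
recognized $\Pal^k$ in linear time for $k\le4$. Larger $k$ remained open until Kosolobov, Rubinchik
and Shur~\cite{KRS} achieved time $\bigo(kn)$, which was later improved to $\bigo(n)$~\cite{RS}.

The space complexity of the problem was taken up by Bathie, Ellert and Starikovskaya~\cite{BES}.
They showed that polylogarithmic working space is enough for fixed $k$, provided that the text can be
accessed at will. They also proved that about $\log^k n$ bits are needed to encode which prefixes are
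concatenations of at most $k$ palindromes, and pointed out that this gives no lower bound for their
algorithms. Three natural questions remain. Can one dispense with access to the text? If so, must the
exponent of the logarithm grow with $k$? And is the factor $2^{\Theta(k^2)}$ in their upper bounds
necessary? We show that the answers are yes, yes, and no.

\paragraph{Related work.}
Approximating the longest palindrome in a stream was studied by Berenbrink et al.~\cite{Berenbrink}
and by Gawrychowski and Uzna\'nski~\cite{GU}. Bathie, Kociumaka and Starikovskaya~\cite{BKS} found
the prefixes that are within a small Hamming or edit distance from a palindrome. Among other
context-free languages, deterministic linear languages can be recognized in a stream with
$\bigo(\log n)$ bits~\cite{BLRV}, while well-parenthesized expressions over two kinds of brackets need
$\Omega(\sqrt n)$ bits~\cite{MMN}. The \emph{palindromic length} of a word, that is, the least number
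of palindromes into which it factorizes, can be computed in linear time and space~\cite{BKRS}. Its
combinatorial properties were investigated in~\cite{FPZ,Saarela}.

\paragraph{Model.}
The algorithm is given $k$ and a bound $n$ on the length of the text. It then receives the letters
$T[1],T[2],\dots$ from an alphabet $\{1,\dots,\sigma\}$ with $\sigma=n^{\bigo(1)}$. We count all of its
memory, including temporary workspace, in words of $\Theta(\log n)$ bits unless bits are named
explicitly. A Monte Carlo algorithm may err with probability $n^{-c}$, for any constant $c\ge1$ chosen
in advance. Our algorithm answers after every letter. Our lower bound holds even if only the final
answer is required, the exact length is known, and random bits are free.

\paragraph{Previous work.}
Bathie et al.~\cite{BES} represented the prefixes that belong to $\Pal^k$ by
$\bigo(6^{k^2/(2-\varepsilon)}\log^k n)$ generalized arithmetic progressions, for any constant
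$\varepsilon\in(0,1)$. They computed this representation within the same space in the read-only
model, where the text is stored for free. Their encoding lower bound is
$\Omega(k^{-k}(\log_3 n)^k)$ bits. We are not aware of earlier bounds for recognizing $\Pal^k$ in a
stream for general $k$.

\paragraph{Our results.}
Table~\ref{tab:results} lists the old and the new bounds. Below, $C$ is an absolute constant and
logarithms are binary.
\begin{itemize}
\item For $3\le k\le\log n$, a Monte Carlo streaming algorithm with $(C\log n/k)^{k-2}$ words reports,
after every letter and for every $j\le k$, whether the current prefix is in $\Pal^j$
(Theorem~\ref{thm:algorithm}).
\item For $4\le k\le\frac16\log n$, every Monte Carlo streaming algorithm for binary $\Pal^k$ uses
$\Omega(\lfloor\frac{\log n}{6k}\rfloor^{k-3}\log n)$ bits. If the error probability is $1/3$, the
bound holds without the last factor $\log n$ (Theorem~\ref{thm:lower}).
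\item For $k\le\log n$, the prefixes that belong to $\Pal^1,\dots,\Pal^k$ can be encoded in
$(C\log n/k)^k$ words (Theorem~\ref{thm:encoding}).
\end{itemize}
The first two bounds differ by a factor of $2^{\bigo(k)}\log n$. They show that the context-free
languages $\Pal^k$ form an infinite hierarchy of polylogarithmic space complexities. They also locate
the point where the problem becomes expensive: space $n^{o(1)}$ suffices for $k=o(\log n)$, whereas
$n^{\Omega(1)}$ is necessary for $k=\lfloor\varepsilon\log n\rfloor$ with any fixed
$0<\varepsilon\le1/12$.

We leave three things unresolved. A factor of $\log n$ separates the bounds for fixed $k$. Our
algorithm takes $n^{\bigo(\log k)}$ time per letter, which is polynomial for fixed $k$ but far from
real time. Finally, although the algorithm also decides whether the palindromic length is \emph{at
most} $k$, the lower bound does not apply to that question.

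\begin{table}[t]
\centering
\begin{tabular}{p{0.45\textwidth}p{0.45\textwidth}}
\toprule
\multicolumn{2}{c}{Recognizing $\Pal^k$}\\
\midrule
$\bigo(6^{k^2/(2-\varepsilon)}\log^k n)$ words, read-only & $(C\log n/k)^{k-2}$ words, streaming\\
no lower bound & $\Omega(\lfloor\frac{\log n}{6k}\rfloor^{k-3}\log n)$ bits, streaming\\
\midrule
\multicolumn{2}{c}{Encoding the prefixes in $\Pal^1,\dots,\Pal^k$}\\
\midrule
$\bigo(6^{k^2/(2-\varepsilon)}\log^k n)$ words & $(C\log n/k)^{k}$ words\\
$\Omega((\log_3 n/k)^k)$ bits & \\
\bottomrule
\end{tabular}
\caption{Space bounds from~\cite{BES} (left column) and from this paper (right column).}
\label{tab:results}
\end{table}

\paragraph{Overview of the methods.}
We need the fingerprints of all prefixes of small palindromic length, and there can be $\Omega(n)$ of
them. In Section~\ref{sec:links} we store \emph{links} instead. A link records that a fragment of the
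text is a copy or a mirror image of another one, and it lets us carry fingerprints between the two.
When a factorization is extended, its new end either stays within an existing link, in which case
nothing has to be stored, or lies close to the right end of a link of at least the same scale. New
links are therefore charged to old ones along chains of non-increasing scales, and counting such
chains gives a binomial coefficient instead of $\log^k n$.

Section~\ref{sec:algorithm} turns this into an algorithm. We store links only for the first $k-2$
palindromes and detect the last two together. A product of two palindromes is a cyclic shift of its
reversal, and this can be tested with the matrix fingerprints of Section~\ref{sec:prelim}.

The lower bound of Section~\ref{sec:lower} is a reduction from augmented indexing. The second player
guesses a hidden letter and appends a mirror image of the text that reaches back to it. The difficulty
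is that the appended part can also be factorized on its own, whether or not the guess is correct. We
arrange that doing so gives $k-1$ palindromes, and that only a correct guess allows exactly one more.

\paragraph{Comparison with previous work.}
The progressions of~\cite{BES} are split into many parts whenever a palindrome is appended, which
causes the factor $2^{\Theta(k^2)}$. Links are never split. On the other hand, the read-only algorithm
of~\cite{BES} is deterministic and much faster than ours. That palindromes with nearby centers force a
period goes back to Apostolico, Breslauer and Galil~\cite{ABG}. We use it as Gawrychowski and
Uzna\'nski~\cite{GU} do: the palindromes of one scale in one segment are summarized by a center and a
period, and only a constant number of recent segments is kept at each scale. The distinction between
staying inside a copy and crossing its boundary is familiar from Lempel--Ziv indexes~\cite{KU}. Our
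hard texts are nested in the same way as those of~\cite{BES}. The new part of the lower bound is the
parity argument that excludes all unintended factorizations.

\section{Preliminaries}
\label{sec:prelim}

We write $T(a..b]$ for $T[a+1]\cdots T[b]$, so the \emph{positions} $0,1,2,\dots$ stand for the gaps
between letters. The reversal of $w$ is $w^R$. Two words are \emph{conjugate} if one is a cyclic shift
of the other. Palindromes are nonempty. The palindromes of a factorization are its \emph{pieces}, and
the positions between them are its \emph{breakpoints}. The palindromic length of $w$ is $\pl(w)$, and
it is $0$ for the empty word. The \emph{level} of a position $x$ is $D(x)=\pl(T(0..x])$.

An \emph{arc} is a pair $(a,b)$ such that $T(a..b]$ is a palindrome. Its \emph{scale} is
$\lceil\log(b-a)\rceil$, an integer between $0$ and $L=\lceil\log n\rceil$. We use the theorem of Fine
and Wilf~\cite{FW}: a word of length at least $p+q$ with periods $p$ and $q$ also has period
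$\gcd(p,q)$. The next two lemmas are known, and we include their short proofs.

\begin{lemma}
\label{lem:two}
A word $w$ is conjugate to $w^R$ if and only if $\pl(w)\le2$. A palindrome in $\Pal^2$ has a
factorization into two pieces in which the first is at least as long as the second.
\end{lemma}

\begin{proof}
For $w=uv$ we have $w^R=v^Ru^R$, so $w^R=vu$ holds exactly when $u=u^R$ and $v=v^R$. If in addition
$w=w^R$, then $vu$ is also a factorization of $w$.
\end{proof}

\begin{lemma}[Saarela~\cite{Saarela}]
\label{lem:saarela}
For positions $x\le y$ we have $|D(x)-D(y)|\le\pl(T(x..y])$.
\end{lemma}

\begin{proof}
Clearly $\pl(uv)\le\pl(u)+\pl(v)$. We show $\pl(u)\le\pl(uv)+\pl(v)$ by induction on $|v|$. For
nonempty $v$, take the last pieces of shortest factorizations of $uv$ and of $v$. Write the shorter of
the two as $p$ and the other as $zp$. Then $zp=pz^R$, so $z$ is conjugate to $z^R$, and $\pl(z)\le2$.
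Let $v=v'p$. Deleting the final $p$ removes a piece from one factorization and replaces a piece of the
other by at most two. Hence $\pl(uv')+\pl(v')\le\pl(uv)+\pl(v)$.
\end{proof}

\paragraph{Matrix fingerprints.}
We need a version of the Karp--Rabin fingerprint~\cite{KR} that also detects conjugacy. It rests on
the following result, see also~\cite{Pebody}.

\begin{theorem}[{Gr\"unbaum and Moore~\cite[Theorem 4]{GM}}]
\label{thm:gm}
Let $u,v$ be functions from $\mathbb Z_m$ to the positive integers. If
$\sum_x u[x+t_1]\cdots u[x+t_6]=\sum_x v[x+t_1]\cdots v[x+t_6]$ for all $t_1,\dots,t_6\in\mathbb Z_m$,
then $v$ is a cyclic shift of $u$.
\end{theorem}

Let $\mathbb F$ be a prime field of size $n^{\bigo(1)}$ with $|\mathbb F|>n^{c+4}\sigma^6$, and let
$B_0,\dots,B_6$ be independent uniformly random $6\times6$ matrices over $\mathbb F$. For a letter
$\alpha$ put $M(\alpha)=\sum_{s=0}^6\alpha^sB_s$, and for a word $w$ put
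$M(w)=M(w[1])\cdots M(w[|w|])$.

\begin{lemma}
\label{lem:fingerprint}
With probability at least $1-n^{-c}$, every $M(\alpha)$ is invertible and every fragment $w$ of $T$
satisfies the following: $M(w)=M(w^R)$ if and only if $w=w^R$, and $\tr M(w)=\tr M(w^R)$ if and only if
$w$ is conjugate to $w^R$.
\end{lemma}

\begin{proof}
The ``if'' parts always hold. Regard the entries of $B_0,\dots,B_6$ as indeterminates, and let $u,v$ be
words of length $m\le n$. We show by specialization that the relevant polynomials over $\mathbb F$ are
nonzero. This is clear for $\det M(\alpha)$. Let $E_{i,j}$ denote the matrix units. For
$M(\alpha)=zE_{1,1}+\alpha E_{1,2}+E_{2,2}$, the entry $(1,2)$ of $M(u)$ is $\sum_i u[i]z^{i-1}$. So
$M(u)\ne M(v)$ whenever $u\ne v$.

Now let $u$ and $v$ be non-conjugate. By Theorem~\ref{thm:gm}, after grouping equal offsets, there
are $0\le t_1<\dots<t_\ell<m$ and $e_1,\dots,e_\ell\ge1$ with $\sum_i e_i=6$ such that
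\[
S(u)=\sum_{x\in\mathbb Z_m}\prod_{i=1}^{\ell}u[x+t_i]^{e_i}
\]
differs from $S(v)$. Both numbers are at most $n\sigma^6$, so they also differ in $\mathbb F$.
Specialize to
\[
M(\alpha)=\sum_{i=1}^{\ell}\bigl(z_iE_{i,i}+\alpha^{e_i}y_iE_{i-1,i}\bigr),
\]
where the index $0$ is read as $\ell$. Then $\tr M(u)$ is a sum over closed walks of length $m$ on a
directed $\ell$-cycle with loops. Put $t_{\ell+1}=t_1+m$. A walk contributes to the monomial
$\prod_i y_iz_i^{t_{i+1}-t_i-1}$ exactly when it goes around the cycle once and takes the loop at $i$
exactly $t_{i+1}-t_i-1$ times, for every $i$. There is one such walk for each of the $m$ moments at
which the step $y_1$ can be taken. The coefficient of this monomial is therefore $S(u)$, and
$\tr M(u)\ne\tr M(v)$.

A nonzero polynomial of degree $d$ vanishes at a random point with probability at most
$d/|\mathbb F|$. The total probability of failure is thus at most
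$(2n^3+6\sigma)/|\mathbb F|\le n^{-c}$ for $n\ge3$.
\end{proof}

From now on we assume that the event of Lemma~\ref{lem:fingerprint} holds. We use no other randomness.
The \emph{fingerprint} of a word $w$ is the pair $(M(w),M(w^R))$, which takes $\bigo(1)$ words, and
$\Phi(x)$ is the fingerprint of $T(0..x]$. For $x\le y$, any two of $\Phi(x)$, $\Phi(y)$ and the
fingerprint of $T(x..y]$ determine the third. In particular, $\Phi(x)$ and $\Phi(y)$ tell us whether
$(x,y)$ is an arc.

\section{Compressing the positions of small level}
\label{sec:links}

In this section we fix a prefix $T(0..h]$, and all positions lie in $[0,h]$.

\paragraph{Links.}
A \emph{link} is an interval $[l,r]$ of positions together with a map $\varphi$ of one of two kinds:
\begin{description}
\item[Shift.] $\varphi(x)=x-p$, where $1\le p\le l$ and $T(l..r]=T(l-p..r-p]$.
\item[Reflection.] $\varphi(x)=l+r-x$, where $T(l..r]$ is a palindrome.
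\end{description}
In both cases, for $l\le x\le y\le r$, the fragment between $\varphi(x)$ and $\varphi(y)$ is $T(x..y]$
or its reversal. We store a link in $\bigo(1)$ words, together with $\Phi(r)$ and $\Phi(\varphi(r))$,
and we call $r$ and $\varphi(r)$ its \emph{stored positions}. A set of links defines an undirected
graph on the positions, with an edge $\{x,\varphi(x)\}$ for every link and every $x$ in its interval. A
position is \emph{reachable} if it is connected to $0$ in this graph.

\begin{lemma}
\label{lem:access}
Given $n^{\bigo(1)}$ links and a position $x$, we can decide whether $x$ is reachable, and if so
compute $\Phi(x)$, in polynomial time and with $\bigo(1)$ additional words.
\end{lemma}

\begin{proof}
For $y$ in the interval of a link, $\Phi(y)$ and $\Phi(r)$ give the fingerprint of $T(y..r]$, and hence
of the fragment between $\varphi(y)$ and $\varphi(r)$. Together with $\Phi(\varphi(r))$ this gives
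$\Phi(\varphi(y))$. The computation also works in the opposite direction. By Reingold's
theorem~\cite{Reingold}, a path between two vertices of an undirected graph can be output in
logarithmic space if one exists. We apply this to $0$ and $x$ and carry the fingerprint along the path.
\end{proof}

\paragraph{Cells.}
For each scale $i$, divide the positions into consecutive \emph{windows} of
$\omega_i=\max\{1,2^{i-4}\}$ positions. Two arcs of scale $i$ belong to the same \emph{cell} if their
left ends share a window and their right ends share a window. If the right window of an arc is fixed,
its left end ranges over at most $9\omega_i$ consecutive positions. So at most $10$ cells of scale $i$
have the same right window. We now show that two links are enough for all the arcs of one cell.

\begin{lemma}
\label{lem:cell}
Let $\arcs$ be a nonempty set of arcs from one cell of scale $i$, and let $\omega=\omega_i$. There are
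at most two links such that, for every $(a,b)\in\arcs$:
\begin{enumerate}
\item[(a)] the links connect $a$ with $b$;
\item[(b)] one of the links maps $b$ either to $a$ or to some $b'<b$ such that $(a,b')$ is an arc.
\end{enumerate}
Their stored positions are ends of arcs in $\arcs$, except possibly for one position $b'$. For this
position there is $(a,b)\in\arcs$ such that $(a,b')$ is an arc, $0<b-b'<2\omega$ and $b'-a>6\omega$.
The intervals and maps can be computed in two passes over $\arcs$ with $\bigo(1)$ words.
\end{lemma}

\begin{proof}
Let $(a_0,b_0)$ be a longest arc in $\arcs$. The first link is the reflection of $[a_0,b_0]$. It maps
$b$ to $a$ for every $(a,b)\in\arcs$ with $a+b=a_0+b_0$. Call the other arcs \emph{eccentric}, and
suppose that there is at least one. Then $\omega>1$, so all arcs of the cell are longer than $8\omega$.

We first show that an eccentric arc $(a,b)$ has period $\Delta=|a+b-a_0-b_0|<2\omega$. By symmetry,
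assume that $a+b>a_0+b_0$. Since $b-a\le b_0-a_0$, we have $a>a_0$. For $a+\Delta<y\le b$, the index
$y'=a+b+1-y$ satisfies $a_0<y'\le b-\Delta=a_0+b_0-a<b_0$. Reflecting in both palindromes gives
\[
T[y]=T[y']=T[a_0+b_0+1-y']=T[y-\Delta].
\]

Let $T(a^*..b^*]$ be the fragment common to all arcs of $\arcs$, and let $\gamma=(a_0+b_0)/2$. Both
$\gamma-a^*$ and $b^*-\gamma$ exceed $4\omega-\omega=3\omega$. By the theorem of Fine and Wilf, the
common fragment has period $p$, where $p<2\omega$ is the greatest common divisor of all the numbers
$\Delta$. An eccentric arc has period $\Delta$, a multiple of $p$, and contains more than $\Delta$
consecutive letters with period $p$. So it has period $p$ as well. These arcs overlap in more than $p$
letters, and therefore their union $T(f..r]$ has period $p$. The second link is the shift by $p$ on
$[f+p,r]$.

Let $(a,b)$ be eccentric. The word $T(a..b-p]$ is both a prefix and a suffix of a palindrome, so it is
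a palindrome. This proves (b). Applied to an eccentric arc that ends at $r$, it also proves the claim
about the stored position $r-p$.

For (a), note that the shift connects any two positions of $[f,r]$ that are congruent modulo $p$.
Choose $y\equiv b\pmod p$ with $\gamma\le y<\gamma+p$. Both $y$ and its mirror image $a_0+b_0-y$ lie in
$[a^*,b^*]$, and they are joined by the first link. Since $p$ divides $a+b-a_0-b_0$, the mirror image
is congruent to $a$. Thus $b$ is connected to $a$.

One pass over $\arcs$ finds $(a_0,b_0)$, and a second finds $p$, $f$ and $r$.
\end{proof}

\paragraph{Choosing the links.}
A link \emph{serves} a position $x$ if $x$ lies in its interval, $\varphi(x)<x$ and
$D(\varphi(x))\le D(x)$. If all positions of levels $1,\dots,K$ are served, then they are all
reachable, by induction on the position. The reason few links are needed is that a link which serves
one breakpoint of a shortest factorization also serves all later breakpoints in its interval.

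\begin{theorem}
\label{thm:links}
For $1\le K\le\log n$ there is a set of $2^{\bigo(K)}\binom{L+K}{K}$ links that makes every position of
level at most $K$ reachable. Given a procedure that lists these positions with their levels and
fingerprints, the set can be constructed with polynomially many calls, polynomial additional time, and
$\bigo(1)$ words besides the output.
\end{theorem}

\begin{proof}
Call an arc $(a,b)$ \emph{$j$-tight} if $D(a)=j-1$ and $D(b)=j$. We create the links in generations
$j=1,\dots,K$. Every link has a generation and a scale, and the right end of its interval is an
\emph{anchor} with the same generation and scale. In addition, $0$ is an anchor of generation $0$ and
scale $L$.

Generation $j$ is built as follows. Consider every anchor $e$ of generation $t<j$ and every scale $i$
not exceeding the scale of $e$. Take every cell of scale $i$ that contains a $j$-tight arc with its
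right end in
\[
\bigl(e,\;e+(j-t)2^i\bigr].
\]
Apply Lemma~\ref{lem:cell} to the set of all $j$-tight arcs of that cell. The resulting links get
generation $j$ and scale $i$, and we call them \emph{children} of $e$. We do not remove duplicates. All
stored positions have level at most $j$, so the given procedure is enough to carry this out.

\emph{Size.} The displayed interval meets at most $16(j-t)+1$ windows. So an anchor of generation $t$
has at most $2\cdot10\cdot17(j-t)\le340^{j-t}$ children of generation $j$ and any given scale. A link
of generation $j$ descends from the anchor $0$ through a chain of $s\le j$ links with increasing
generations and non-increasing scales. There are $2^{j-1}$ possible sequences of generations. For each
of them there are $\binom{L+s}{s}\le\binom{L+j}{j}$ sequences of scales, and once both are fixed there
are at most $340^j$ chains. Hence generation $j$ has at most $680^j\binom{L+j}{j}$ links.

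\emph{Correctness.} We prove by induction on $j\le K$ that the right end $x$ of every $j$-tight arc
$(a,x)$ of scale $i$ is served by a link of generation at most $j$ and scale at least $i$. This is
enough, because every position of level $j$ is the right end of a $j$-tight arc.

If the cell of $(a,x)$ is taken in generation $j$, we are done. Indeed, by Lemma~\ref{lem:cell}(b), one
of its links maps $x$ to a smaller position of level at most $D(a)+1=j$.

Extend a shortest factorization of $T(0..a]$ by the piece $T(a..x]$. This gives positions
$0=b_0<b_1<\dots<b_j=x$ such that each $(b_{t-1},b_t)$ is $t$-tight. Let $t<j$ be the largest index for
which $(b_{t-1},b_t)$ has scale at least $i$, and let $t=0$ if there is none. Then
$x-b_t\le(j-t)2^i$. If $t=0$, the anchor $0$ causes the cell of $(a,x)$ to be taken.

Otherwise, by induction, $b_t$ is served by a link $\varphi$ of generation $t'\le t$ and scale at least
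$i$. Let $e\ge b_t$ be the right end of its interval. If $x>e$, then $x\le e+(j-t')2^i$, so the anchor
$e$ causes the cell to be taken. If $x\le e$, then this same link serves $x$. To see this, note first
that $\varphi(x)<x$. For a shift this is clear, and for a reflection we have
$\varphi(x)<\varphi(b_t)<b_t$. Next, the fragment between $\varphi(b_t)$ and $\varphi(x)$ is
$T(b_t..x]$ or its reversal, so its palindromic length is at most $j-t$. Lemma~\ref{lem:saarela} gives
\[
D(\varphi(x))\le D(\varphi(b_t))+(j-t)\le j.\qedhere
\]
\end{proof}

Since $\binom{L+K}{K}\le(2eL/K)^K$ for $K\le L$, the theorem yields $\bigo(\log n/K)^K$ links, which is
$n^{\bigo(1)}$. This already gives the encoding.

\begin{theorem}
\label{thm:encoding}
For $1\le k\le\log n$ and any text of length $n$, the lengths of the prefixes in each of
$\Pal^1,\dots,\Pal^k$ can be encoded in $(C\log n/k)^k$ words.
\end{theorem}

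\begin{proof}
Store matrices $B_0,\dots,B_6$ for which the event of Lemma~\ref{lem:fingerprint} holds, and the links
of Theorem~\ref{thm:links} for $K=k$. From these we can recover all arcs between reachable positions.
For $j\le k$, a prefix $T(0..x]$ is in $\Pal^j$ exactly when $j$ such arcs lead from $0$ to $x$.
\end{proof}

\section{Streaming algorithm}
\label{sec:algorithm}

Let $K=k-2$. The links of Theorem~\ref{thm:links} give access to the end of the first $K$ pieces of any
factorization, and a comparison of traces almost decides whether the rest is in $\Pal^2$. It is
inconclusive only when the rest is itself a palindrome. To handle that case we keep $\bigo(\log n)$
further links near the current end of the text.

\paragraph{The state.}
An arc is \emph{cheap} if its left end has level at most $K$. A cell of scale $i$ is \emph{recent} at
time $h$ if its right window meets $[h-2^i,h]$. There are $\bigo(1)$ recent cells at each scale. After
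reading $T[h]$ we store $\Phi(h)$ and two sets of links:
\begin{itemize}
\item the links of Theorem~\ref{thm:links} for $T(0..h]$;
\item for every recent cell that contains a cheap arc of $T(0..h]$, the links of Lemma~\ref{lem:cell}
for the set of all such arcs in the cell.
\end{itemize}

\paragraph{Known positions.}
Suppose that we hold the state for time $h-1$ and receive $T[h]$. We compute $\Phi(h)$, and call a
position \emph{known} if it equals $h$ or is reachable through the stored links. By
Lemma~\ref{lem:access} we can list the known positions with their fingerprints.

\begin{lemma}
\label{lem:known}
A position $x\le h$ is known if $D(x)\le K$, or if there is a cheap arc $(a,x)$ with $h-x\le x-a$.
\end{lemma}

\begin{proof}
We may assume that $x<h$. The first case is Theorem~\ref{thm:links}. In the second case, the cell of
$(a,x)$ was recent at time $h-1$. By Lemma~\ref{lem:cell}(a), $x$ is connected to $a$, which is
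reachable by the first case.
\end{proof}

For known positions $x$ and $y$, let $R_j(x,y)$ say that $T(x..y]$ has a factorization into exactly $j$
pieces with all breakpoints known. We evaluate $R_1$ by fingerprints. For $j>1$ we use the halving
recursion of Savitch~\cite{Savitch}: we try all known $z$ and test $R_{\lfloor j/2\rfloor}(x,z)$ and
$R_{\lceil j/2\rceil}(z,y)$. For $j\le k$ this takes $\bigo(\log k)$ words and $n^{\bigo(\log k)}$
time. The breakpoints of a factorization of a prefix into at most $K+1$ pieces have level at most $K$.
So for known $x$ and $j\le K+1$ we have
\begin{equation}
\label{eq:member}
T(0..x]\in\Pal^j\quad\Longleftrightarrow\quad R_j(0,x).
\end{equation}
In particular, we can list all positions of level at most $K$ with their levels and fingerprints.

\paragraph{Answering.}
For $j<k$, membership of $T(0..h]$ in $\Pal^j$ is decided by~\eqref{eq:member}. For $j=k$, we use
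\eqref{eq:member} to go through all $a<h$ with $T(0..a]\in\Pal^{k-2}$, and we test whether $w=T(a..h]$
is in $\Pal^2$. The fingerprint of $w$ tells us which of two cases applies.
\begin{enumerate}
\item $w$ is not a palindrome. By Lemmas~\ref{lem:two} and~\ref{lem:fingerprint}, $w\in\Pal^2$ if and
only if $\tr M(w)=\tr M(w^R)$.
\item $w$ is a palindrome. By Lemma~\ref{lem:two}, if $w\in\Pal^2$, then there are arcs $(a,b)$ and
$(b,h)$ with $h-b\le b-a$. The arc $(a,b)$ is cheap, so $b$ is known by Lemma~\ref{lem:known}. Hence
$w\in\Pal^2$ if and only if $R_2(a,h)$.
\end{enumerate}

\paragraph{Updating.}
We build the new state next to the old one, and then erase the old one. The first set of links is
constructed from scratch by Theorem~\ref{thm:links}. In the second set, we drop the links of cells that
are no longer recent. If a recent cell has no cheap arc ending at $h$, its set of cheap arcs has not
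changed. When this set is nonempty, the cell was also recent at time $h-1$, and we keep its links.

It remains to treat a cell of scale $i$ that has a cheap arc ending at $h$. Each of its cheap arcs
$(a,b)$ satisfies $h-b<\omega_i\le b-a$. Both ends are therefore known by Lemma~\ref{lem:known}, so we
can list these arcs and apply Lemma~\ref{lem:cell}. The exceptional stored position $b'$ of that lemma
is the right end of a cheap arc $(a,b')$ with $h-b'<3\omega_i<b'-a$, so it is known too.

The state consists of $2^{\bigo(k)}\binom{L+k-2}{k-2}+\bigo(L)$ links, and the remaining workspace is
$\bigo(\log k)$ words. We have proved the following.

\begin{theorem}
\label{thm:algorithm}
For $3\le k\le\log n$, there is a streaming algorithm that reports, after every letter and for every
$j\le k$, whether the prefix read so far is in $\Pal^j$. It uses $(C\log n/k)^{k-2}$ words and
$n^{\bigo(\log k)}$ time per letter. With probability at least $1-n^{-c}$, all of its answers are
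correct.
\end{theorem}

\section{Lower bound}
\label{sec:lower}

We hide $m^{k-3}$ independent letters in a palindrome of length $2^{\bigo(mk)}$. For each of them there
will be a continuation of the text that depends only on the earlier hidden letters and on a guess, and
that leads into $\Pal^k$ exactly when the guess is correct. We first develop a tool for proving that a
word is not in $\Pal^k$. Then we give the construction over a large alphabet, and finally we encode it
in binary.

\paragraph{Rigid words.}
A letter occurs an odd number of times in a palindrome exactly when it is its middle letter. Call a
factorization into palindromes \emph{special} if exactly one piece has even length and the middle
letters of the other pieces are pairwise distinct. In a special factorization of $w$, a letter that
occurs an even number of times in $w$ cannot be a middle letter. A word is \emph{rigid} if it has no
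special factorization.

\begin{lemma}
\label{lem:rigid}
A word without two equal adjacent letters is rigid. If $w$ is rigid, then so is the word $w'$ obtained
from it by either of the following substitutions.
\begin{enumerate}
\item[(a)] Replace every $X$ by $YY$, where $X$ occurs an even number of times in $w$ and $Y$ does not
occur in $w$.
\item[(b)] Replace every letter $Y$ from some set $\Gamma$ by $XYX$, where $X\notin\Gamma$ does not
occur in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word of the first kind contains no even palindrome. For the substitutions, suppose that $w'$ has a
special factorization, and call the images of the letters of $w$ \emph{blocks}. In both cases we show
that a piece which starts at a block boundary also ends at one. It follows that all pieces consist of
whole blocks, and we can undo the substitution.

(a) The letter $Y$ occurs an even number of times, so it is not a middle letter. Take a piece that
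starts at a block boundary. If it consists only of $Y$'s, its length is even. Otherwise it begins with
an even number of $Y$'s followed by another letter, so it ends with that letter followed by an even
number of $Y$'s. Either way, it ends at a block boundary.

Undoing the substitution turns every piece into a palindrome, and the odd pieces keep their middle
letters. If the even piece stays even, we get a special factorization of $w$. If it becomes odd, then
$X$ is the middle letter of exactly one piece, so $X$ occurs an odd number of times in $w$. Both cases
are impossible.

(b) The letter $X$ occurs an even number of times, so it is not a middle letter. Take a piece that
starts at a block boundary. If its first letter is not $X$, then that letter is a block on its own, and
the piece ends with the same letter. If its first letter is $X$, then the piece is not just $X$. So it
starts with $XY$ for some $Y\in\Gamma$ and ends with $YX$, which is the end of a block.

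Deleting all $X$'s now leaves nonempty palindromes with the same parities and the same middle letters.
This is a special factorization of $w$, a contradiction.
\end{proof}

\paragraph{The construction.}
Fix $k\ge4$, $m\ge1$ and $q\ge2$, and write $[m]=\{1,\dots,m\}$. Consider the tree of sequences over
$[m]$ of length at most $k-4$. The data are numbers $x_{\tau,i}\in[q]$, one for each leaf
$\tau\in[m]^{k-4}$ and each $i\in[m]$. We order the $N=m^{k-3}$ pairs $(\tau,i)$ lexicographically. Let
$y_{\tau,i}$ be the letter $(\tau,i,x_{\tau,i})$. The letters $z_{\rho,i}$, $\diamond$, $\#$ and $\%$
below are new and pairwise distinct.

We define a palindrome $W$ for every node. For a leaf $\tau$, let $Q_{\tau,0}$ be empty and put, for
$i\in[m]$,
\[
P_{\tau,i}=Q_{\tau,i-1}\,y_{\tau,i}\,Q_{\tau,i-1},\qquad
Q_{\tau,i}=P_{\tau,i}P_{\tau,i},\qquad W_\tau=Q_{\tau,m}.
\]
For an inner node $\rho$ with children $\rho1,\dots,\rho m$, let $U_{\rho,0}=z_{\rho,0}$ and put, for
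$i\in[m]$,
\[
U_{\rho,i}=U_{\rho,i-1}\,W_{\rho i}\,z_{\rho,i}\,W_{\rho i}\,U_{\rho,i-1},\qquad W_\rho=U_{\rho,m}.
\]
The first part of the text is $Z=W_\emptyset\diamond W_\emptyset$, where $\emptyset$ is the root. For a
leaf we have $|W_\tau|<4^m$, and for an inner node $|W_\rho|<2^m(2|W_{\rho1}|+2)\le2^{3m}|W_{\rho1}|$.
Hence $|W_\emptyset|\le2^{3m(k-3)}$.

A \emph{query} consists of a pair $(\tau,i)$ with $\tau=(i_1,\dots,i_{k-4})$ and a guess $g\in[q]$. Let
$y$ be the letter $(\tau,i,g)$, and put
\[
A=U_{\emptyset,i_1-1}\;U_{(i_1),i_2-1}\cdots U_{(i_1,\dots,i_{k-5}),\,i_{k-4}-1},\qquad
P'=Q_{\tau,i-1}\,y\,Q_{\tau,i-1}.
\]
The word $A$ is a product of $k-4$ odd palindromes, and it is empty if $k=4$. By construction,
$AP_{\tau,i}P_{\tau,i}$ is a prefix of $W_\emptyset$. The whole text is
\[
T=Z\,F\,A\,P',\qquad F=(\#\%)^s\#.
\]
The parity of $|AP'|$ does not depend on the query. So we can choose $s\ge0$ for each query in such a
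way that all texts have the same length $\bigo(|W_\emptyset|)$. The continuation $FAP'$ depends only on
the query and on the data that precede $(\tau,i)$.

\begin{lemma}
\label{lem:query}
If $g=x_{\tau,i}$, then $T\in\Pal^k$. Otherwise $T\notin\Pal^k$ and $\pl(T)=k-1$.
\end{lemma}

\begin{proof}
Write $P=P_{\tau,i}$. We have $Z=APP\,V\,PPA^R$ for a palindrome $V$ that contains $\diamond$. If the
guess is correct, then $P'=P$, and
\[
T=A\cdot PP\cdot V\cdot P\cdot(PA^RFAP)
\]
is a product of $(k-4)+4$ palindromes.

Suppose now that the guess is wrong, so that $y$ occurs only once in $T$. The words $Z$, $F$, the $k-4$
factors of $A$, and $P'$ form a factorization of $T$ into $k-1$ odd palindromes with distinct middle
letters. Exactly these $k-1$ letters occur an odd number of times in $T$. Each of them is a middle
letter in every factorization, so $\pl(T)=k-1$. Moreover, the number of odd pieces of any factorization
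has the parity of $|T|$, which is that of $k-1$. A factorization into $k$ pieces would therefore be
special. It remains to prove that $T$ is rigid.

Repeat the construction with each leaf word $W_{\tau'}$ replaced by a single new letter $X_{\tau',m}$,
and with $P'$ replaced by $y$. Call the result $T_0$. It has no two equal adjacent letters, because
each of the words $U_{\rho,\cdot}$ begins and ends with the letter $z_{\rho,0}$ of its own node. So
$T_0$ is rigid. It is also a product of odd palindromes with the same middle letters as before, so every
$X_{\tau',m}$ occurs in it an even number of times.

Now, for every leaf $\tau'$ and for $i'=m,m-1,\dots,1$, perform two steps.
\begin{enumerate}
\item Replace $X_{\tau',i'}$ by $y_{\tau',i'}y_{\tau',i'}$.
\item If $i'>1$, surround every $y_{\tau',i'}$ by two copies of a new letter $X_{\tau',i'-1}$. If
$(\tau',i')=(\tau,i)$, surround $y$ in the same way.
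\end{enumerate}
The first step is substitution (a) of Lemma~\ref{lem:rigid}. The letter $y_{\tau',i'}$ is indeed new,
since it differs from $y$. The second step is substitution (b), and it leaves an even number of
occurrences of $X_{\tau',i'-1}$, as the next round requires. In the end every $X_{\tau',i'}$ has been
expanded into $Q_{\tau',i'}$ and $y$ into $P'$. So the result is $T$, and $T$ is rigid.
\end{proof}

\paragraph{Binary alphabet.}
We use a code with a central marker, similar to the one in~\cite{GU}, but we have to control the exact
number of pieces. To the letters $\alpha$ of an alphabet $\Sigma$, assign distinct binary words
$\beta(\alpha)$ of a common length $\bigo(\log|\Sigma|)$ that begin and end with $1$ and avoid $00$. Let
$\mu$ be the morphism with $\mu(\alpha)=\beta(\alpha)\,000\,\beta(\alpha)^R$.

\begin{lemma}
\label{lem:binary}
If $w\in\Pal^k$, then $\mu(w)\in\Pal^k$. If $\mu(w)\in\Pal^k$, then $w\in\Pal^k$ or $\pl(w)\le k-2$.
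\end{lemma}

\begin{proof}
The first claim holds because every block $\mu(\alpha)$ is a palindrome. For the second, call the
middle zero of a block its \emph{core}, and take a factorization of $\mu(w)$ into $k$ pieces.

Consider a piece with at least two cores. Its maximal runs of two or more zeros are exactly the runs
that contain its cores, so its reflection exchanges the first and the last of these runs. In each of
these two runs, the core is one step away from the inner end. Thus the first and the last core are
exchanged, and since the cores are equally spaced, the reflection permutes all of them. The text between
two consecutive cores determines the letters of both blocks. Hence the letters of $w$ whose cores lie in
the piece form a palindrome. This is trivially true for a piece with one core as well. So at least
$\pl(w)$ pieces contain a core.

Next, suppose that a piece contains a core and that one of its ends is a block boundary. Then it begins
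and ends with $1$, so it fully contains every run $000$ that it meets. Its reflection exchanges the first
and the last such run, so its other end is a block boundary too.

If all breakpoints are block boundaries, then $w\in\Pal^k$. Otherwise consider the breakpoints that lie
inside blocks. The piece that ends at the first of them and the piece that starts at the last of them
are distinct, and neither contains a core. Hence $k\ge\pl(w)+2$.
\end{proof}

By Lemmas~\ref{lem:query} and~\ref{lem:binary}, $\mu(T)\in\Pal^k$ if and only if the guess is correct.
What remains is the standard information argument for augmented indexing~\cite{MNSW,JW}.

\begin{theorem}
\label{thm:lower}
Let $4\le k\le\frac16\log n$. A randomized streaming algorithm that decides membership in $\Pal^k$ for
binary texts of length at most $n$, with error probability at most $\delta\le1/3$, uses
\[
\Omega\Bigl(\Bigl\lfloor\frac{\log n}{6k}\Bigr\rfloor^{k-3}\log\min\{n,1/\delta\}\Bigr)
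\]
bits of memory.
\end{theorem}

\begin{proof}
Take $m=\lfloor\frac{\log n}{6k}\rfloor$ and $q=\max\{2,\min\{n,\lfloor\frac1{3\delta}\rfloor\}\}$. Then
$(q-1)\delta\le1/3$ and $|T|=\bigo(\sqrt n)$. The construction uses $n^{\bigo(1)}$ letters, so
$|\mu(T)|=\bigo(\sqrt n\log n)\le n$ for large $n$.

Let the data $x_1,\dots,x_N$, listed in lexicographic order, be independent and uniform in $[q]$. Let
$R$ be the random string of the algorithm, and let $S$ be its memory after reading $\mu(Z)$. Given $S$,
$R$ and $x_1,\dots,x_{t-1}$, we can finish the run on the query for $x_t$ with each of the guesses
$1,\dots,q-1$. We output an accepted guess if there is one, and $q$ otherwise. The output differs from
$x_t$ with probability at most $(q-1)\delta\le1/3$. By Fano's inequality,
\[
H(x_t\mid S,R,x_1,\dots,x_{t-1})\le H_2(1/3)+\tfrac13\log(q-1),
\]
where $H_2(1/3)<0.92$ is the binary entropy. By the chain rule,
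\[
H(S)\ge I(x_1,\dots,x_N;S\mid R)\ge N\bigl(\log q-0.92-\tfrac13\log(q-1)\bigr)=\Omega(N\log q).
\]
Since $N=m^{k-3}$ and $\log q=\Omega(\log\min\{n,1/\delta\})$, the theorem follows.
\end{proof}

\end{document}
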